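# A cancellation proof of Böhm's characterization of internal bialgebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm proved that bialgebroids in a symmetric monoidal category with coequalizers can be described by entwining structures, and equally by corings. We give a short direct proof in the same generality. Cancelling one factor turns each non-automatic coring axiom into an entwining axiom. Cancelling another turns that into a bialgebroid axiom. Every step is reversible, so the converse implications need no separate computation.

## 1. Introduction

The main theorem of [B], which gives that paper its title, is its Theorem 6.1. It is restated as Theorem 1 below.

### Previous results

For bialgebras over a commutative ring, the coring description is due to Wisbauer [Wi, Proposition 5.2], and the entwining description is in [BW, 33.1]. The correspondence between entwinings and corings is an observation of Takeuchi; see [BW, 32.6]. For bialgebroids in modules over a commutative ring, the implication (iii)⇒(ii) of Theorem 1 is due to Brzeziński, Caenepeel and Militaru [BCM, Proposition 4.1].

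The only proof of the full theorem that I know is Böhm's. It treats four implications separately and uses:

- an action on a threefold tensor product, taken from the proof of [B, Theorem 5.4];
- an internal version of Takeuchi's correspondence [B, Example 4.5], stated there without proof and applied inside a category of bimodules;
- a theorem that suitable monoidal functors preserve and reflect corings [B, Proposition 4.6], which moves the coring between that category and the original one.

Later, Szlachányi [Sz] and Lack and Street [LS] characterized bialgebroids by skew monoidal structures. Such a structure yields a mixed distributive law [Sz, Lemma 2.6]. Stojić [St, §2.1] gave a detailed internal proof that (B1) and (B2) below are the axioms for a left action.

### What is new

The contribution is a proof of the whole theorem that uses only the definitions and the tensor product of bimodules.

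1. One reversible computation compares entwinings with bialgebroids, axiom by axiom (Proposition 3). Its only lemma has a one-line proof.
2. Corings are treated directly in the given category (Proposition 4). No corings inside a bimodule category are formed, and no change-of-base theorem is needed.
3. The proof gives a sharper statement than the one in [B]. Two of the four entwining axioms are equivalent to each other, so either can be omitted. There is no other redundancy among the four (Section 4).

The two devices used are familiar. Lemma 2 is the injectivity half of the cofree comodule adjunction; the same device recovers a multiplication from a fusion operator in [LS, §2]. Testing the coring axioms on $[b,1]$ is the idea behind Takeuchi's correspondence.

An appendix gives a short proof of the other equivalence in [B], the comparison with the definition of Day and Street. It is not used for Theorem 1.

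## 2. Setting and statement

Let $(\mathcal M,\otimes)$ be a symmetric monoidal category with coequalizers, preserved by $\otimes$ in each variable. Bimodules over a monoid $R$ form a monoidal category $({}_R\mathcal M_R,\otimes_R,R)$. We suppress associativity and unit constraints. An object also denotes its identity morphism.

### Notation

We write morphisms as formulas in which each variable occurs exactly once. A formula denotes the corresponding composite of the named morphisms and the symmetry, and an identity between formulas is an equality of morphisms. Substitution is precomposition. In particular, "put $b=1$" means precomposition with a unit morphism. Objects are not assumed to have elements.

The projection $X\otimes Y\to X\otimes_RY$ is written $[x,y]$, and its threefold version $[x,y,w]$. It remains a coequalizer after tensoring with any object. Hence, even in the presence of other variables:

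- a formula that is $R$-balanced in $x,y$ defines a morphism on $X\otimes_RY$;
- an identity in a variable $z$ of $X\otimes_RY$ may be checked at $z=[x,y]$.

### The data

Fix monoids $R,A$ and a monoid morphism $\chi:R\otimes R^{\rm op}\to A$. Put $s(r)=\chi(r\otimes1)$ and $t(r)=\chi(1\otimes r)$. The object $A$ carries two $R$-bimodule structures:
$$L:\quad rar'=s(r)t(r')a,\qquad\qquad S:\quad rar'=s(r)\,a\,s(r').$$
The multiplication of $A$ makes $(S,\mu,s)$ a monoid in ${}_R\mathcal M_R$. Fix also a comonoid $(L,\gamma,\pi)$ in ${}_R\mathcal M_R$.

If $h$ is right $R$-linear on $L$ and $k$ is left $R$-linear on $L$, each possibly depending on further variables, we abbreviate
$$[h(a_1),k(a_2)]:=(h\otimes_Rk)\gamma(a).$$
This is our only use of Sweedler indices. It requires no lift of $\gamma$ to $A\otimes A$.

Since $L$ and $S$ have the same left action, $X\otimes_RL$ and $X\otimes_RS$ are the same object of $\mathcal M$. Let $C$ be the object $L\otimes_RL=L\otimes_RS$. It is a right $A\otimes A$-module by $[x,y](b\otimes c)=[xb,yc]$. Consider the conditions
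$$\gamma(a)(t(r)\otimes1)=\gamma(a)(1\otimes s(r)),\tag{T}$$
$$\gamma(a\,s(r))=\gamma(a)(s(r)\otimes1).\tag{W}$$

### Bialgebroids

If (T) holds, the formula
$$a\cdot[b,c]=\gamma(a)(b\otimes c)\tag{1}$$
is balanced in $b,c$, so it defines a morphism $A\otimes C\to C$. This morphism commutes with the right $A\otimes A$-action, and $a\cdot[1,1]=\gamma(a)$. It is not assumed to be an action.

The data form a *left bialgebroid* if (T) holds and
$$
\begin{aligned}
&\text{(B1)}\quad\gamma(1)=[1,1], &&\text{(B2)}\quad\gamma(ab)=a\cdot\gamma(b),\\
&\text{(B3)}\quad\pi(ab)=\pi(a\,s\pi(b)),\qquad &&\text{(B4)}\quad\pi(ab)=\pi(a\,t\pi(b)),\\
&\text{(B5)}\quad\pi(1)=1.
\end{aligned}
$$

### Entwinings

If (W) holds, the formula $\psi[a,b]=\gamma(a)(b\otimes1)$ defines a morphism $\psi:S\otimes_RL\to L\otimes_RS$. It is left $R$-linear because $\gamma$ is. Its right $R$-linearity reads
$$\gamma(a)(t(r)b\otimes1)=\gamma(a)(b\otimes s(r)).$$
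This is (T) multiplied by $b\otimes1$, so it is equivalent to (T).

The triple $(S,L,\psi)$ is a *left entwining structure* in ${}_R\mathcal M_R$ if $\psi$ is $R$-bilinear and
$$
\begin{aligned}
&\text{(E1)}& \psi(s\otimes_RL)&=L\otimes_Rs,\\
&\text{(E2)}& \psi(\mu\otimes_RL)&=(L\otimes_R\mu)(\psi\otimes_RS)(S\otimes_R\psi),\\
&\text{(E3)}& (\pi\otimes_RS)\psi&=S\otimes_R\pi,\\
&\text{(E4)}& (\gamma\otimes_RS)\psi&=(L\otimes_R\psi)(\psi\otimes_RL)(S\otimes_R\gamma).
\end{aligned}
$$

### Corings

An *$A$-coring* is a comonoid in ${}_A\mathcal M_A$. Given (T), the candidate structure on $C$ consists of the left operation (1), the right action $zc=z(1\otimes c)$, and
$$\Delta=\gamma\otimes_RS,\qquad\varepsilon=\pi\otimes_RS.$$
The codomain of $\Delta$ is read through the following isomorphism, valid for every left $A$-module $Y$:
$$C\otimes_AY\cong L\otimes_RY,\qquad [b,c]\otimes_Ay\mapsto[b,cy],\tag{2}$$
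with inverse $[b,y]\mapsto[b,1]\otimes_Ay$. If (1) is an action, then $s(r)\cdot z=r(1\cdot z)=rz$ by left linearity of $\gamma$. So (2) identifies $C\otimes_AC$ with $L\otimes_RL\otimes_RS$.

**Theorem 1** (Böhm [B, Theorem 6.1]). *The following are equivalent.*

*(i) $\pi$ is an epimorphism, (W) holds, and $(S,L,\psi)$ is a left entwining structure in ${}_R\mathcal M_R$.*

*(ii) $\pi$ is an epimorphism, (T) holds, and $(C,\Delta,\varepsilon)$ is an $A$-coring in $\mathcal M$.*

*(iii) $(A,R,s,t,\gamma,\pi)$ is a left bialgebroid in $\mathcal M$.*

## 3. The proof

**Lemma 2.** *Let $h,h':L\to X$ be right $R$-linear, possibly depending on further variables. Then $[h(a_1),a_2]=[h'(a_1),a_2]$ if and only if $h=h'$.*

*Proof.* The counit recovers $h$, since $(X\otimes_R\pi)(h\otimes_RL)\gamma=h\,(L\otimes_R\pi)\gamma=h$. ∎

**Proposition 3.** *Assume (T) and (W). Then*
$$\text{(E1)}\Leftrightarrow\text{(B1)},\qquad \text{(E2)}\Leftrightarrow\text{(B2)}\Leftrightarrow\text{(E4)},\qquad\text{(E3)}\Leftrightarrow\text{(B3)}.$$

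*Proof.* The right-hand sides of (E2), (E3) and (E4) are computed by
$$(L\otimes_R\mu)(\psi\otimes_RS)[a,z]=a\cdot z,\tag{3}$$
$$a\,s(r)=[\pi(a_1s(r)),a_2],\tag{4}$$
$$(L\otimes_R\psi)(\psi\otimes_RL)[a,z]=[a_1\cdot z,a_2].\tag{5}$$
At $z=[x,y]$, both sides of (3) are $\gamma(a)(x\otimes y)$. Formula (4) is (W) followed by $\pi\otimes_RS$. At $z=[x,y]$, formula (5) is the coassociative law $[a_1,\gamma(a_2)]=[\gamma(a_1),a_2]$, multiplied factorwise on the right by $x\otimes y\otimes1$.

The four entwining axioms therefore read
$$
\begin{aligned}
&\text{(E1)}& \gamma(1)\,(b\otimes1)&=[1,1]\,(b\otimes1),\\
&\text{(E2)}& \gamma(aa')\,(b\otimes1)&=(a\cdot\gamma(a'))\,(b\otimes1),\\
&\text{(E3)}& [\pi(a_1b),\,a_2]&=[\pi(a_1\,s\pi(b)),\,a_2],\\
&\text{(E4)}& [\gamma(a_1b),\,a_2]&=[a_1\cdot\gamma(b),\,a_2].
\end{aligned}
$$
In the first two lines, cancel $b\otimes1$ by putting $b=1$. In the last two, cancel $a_2$ by Lemma 2. The lemma applies because $\pi$, $\gamma$ and the right multiplications on $L$ and $L\otimes_RL$ are all right $R$-linear. What remains is (B1), (B2), (B3) and (B2), respectively. Both cancellations are reversible. ∎

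**Proposition 4.** *Assume (T) and (W). Then $(C,\Delta,\varepsilon)$ is an $A$-coring if and only if (E1)–(E4) hold.*

*Proof.* The morphisms $a\cdot(-)$, $\Delta$ and $\varepsilon$ are right $A$-linear by construction. Apart from the comonoid laws, the coring axioms are therefore
$$1\cdot z=z,\qquad(aa')\cdot z=a\cdot(a'\cdot z),\qquad\varepsilon(a\cdot z)=a\,\varepsilon(z),\qquad\Delta(a\cdot z)=a\cdot\Delta(z).\tag{6}$$
The fourth identity presupposes the first two.

Given (6), the comonoid laws are automatic. Indeed, (2) turns $C\otimes_A(-)$ into $L\otimes_R(-)$, and it turns $\Delta\otimes_AC$ and $\varepsilon\otimes_AC$ into $\gamma\otimes_RC$ and $\pi\otimes_RC$. So the laws for $C$ are those for $L$, tensored with $S$.

Both sides of each identity in (6) are right $A$-linear in $z$, and $[b,c]=[b,1]c$. Each identity is thus equivalent to its case $z=[b,1]$. Since $a\cdot[b,1]=\psi[a,b]$, the first three become (E1), (E2) and (E3), using (3) for the second.

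For the fourth, (2) gives
$$a\cdot[x,y,1]=(a\cdot[x,1])\otimes_A[y,1]=[a_1x,\ a_2\cdot[y,1]]=(L\otimes_R\psi)(\psi\otimes_RL)[a,x,y].$$
Since $\Delta[b,1]=[\gamma(b),1]$, the fourth identity becomes (E4). ∎

**Proof of Theorem 1.** First, each of (i)–(iii) implies both (T) and (W). In (i), condition (W) is assumed and (T) is the right linearity of $\psi$. In (ii) and (iii), condition (T) is assumed, and (B1) and (B2) hold; in (ii) they are the left module axioms at $z=[1,1]$. They give
$$\gamma(a\,s(r))=a\cdot\gamma(s(r))=a\cdot[s(r),1],$$
which is (W).

We may therefore assume (T) and (W). Proposition 4 gives (i)⇔(ii). By Proposition 3, (i) says that $\pi$ is an epimorphism and (B1)–(B3) hold. Two observations identify this with (iii).

*(B3) is equivalent to (B4).* Apply $\pi\otimes_R\pi$ to (T). By the two counit laws,
$$\pi(a\,t(r))=[\pi(a_1t(r)),\pi(a_2)]=[\pi(a_1),\pi(a_2s(r))]=\pi(a\,s(r)).$$

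*Given (B1), $\pi$ is an epimorphism if and only if (B5) holds.* If $\pi(1)=1$, then $\pi s=\mathrm{id}_R$ by left linearity. Conversely, let $e=\pi(1)$. Applying $\pi\otimes_RL$ to (B1) gives $s(e)=1$, so $\pi(a)=\pi(s(e)a)=e\,\pi(a)$. If $\pi$ is an epimorphism, this gives $r=er$, and putting $r=1$ gives $e=1$. ∎

## 4. Two remarks

**There is no further redundancy.** By Proposition 3, either (E2) or (E4) may be dropped from (i). To see that no more of the entwining axioms may be dropped, take $\mathbb Q$-vector spaces and $R=\mathbb Q$. Then (T) and (W) are automatic, and $\pi$ is surjective in each of the following examples.

- Let $A=\mathbb Q[x]/(x^2)$ with $1$ grouplike and $x$ primitive. Of (B1)–(B3), only (B2) fails, since $\gamma(x)^2=2x\otimes x$.
- Take the same algebra with $1$ and $x$ both grouplike. Only (B3) fails, since $\pi(x^2)\ne\pi(x)^2$.
- In the linear dual of the second example, only (B1) fails.

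The example $A=0$ shows that the epimorphism condition is also needed.

**The meaning of "epimorphism".** We have read it in $\mathcal M$. Theorem 1 also holds with the weaker reading in ${}_R\mathcal M_R$. By (B1) and the counit laws, $s(e)=t(e)=1$, so $e\,\pi(a)=\pi(a)=\pi(a)\,e$. Putting $a=s(r)$ and $a=t(r)$ gives $re=ere=er$. Thus $r\mapsto er$ is a bimodule morphism, and the last step of the proof applies unchanged.

## Appendix. The Day–Street description

We reprove [B, Theorem 5.4], the internal version of a result of [DS]. The reconstruction formulas $\gamma(a)=a\cdot[1,1]$ and $\pi(a)=a\cdot1$ are the usual ones [Sch, DS, B]. The saving over [B] comes from normalizing the data first, after which no coherence diagram has to be computed.

Put $E=R\otimes R^{\rm op}$ and identify left $E$-modules with $R$-bimodules. For an $A$-$(A\otimes A)$-bimodule $M$ and left $A$-modules $X,Y$, write $X*Y=M\otimes_{A\otimes A}(X\otimes Y)$. A *pseudomonoid* on $A$ consists of such an $M$, a left $A$-module $J$, and bimodule isomorphisms
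$$\alpha:(A*A)*A\to A*(A*A),\qquad\lambda:J*A\to A,\qquad\rho:A*J\to A$$
satisfying the pentagon and triangle identities.

For any monoid $B$, any $E$-$B$-bimodules $P,Q$ and any left $B$-modules $X,Y$,
$$(P\otimes_RQ)\otimes_{B\otimes B}(X\otimes Y)\cong(P\otimes_BX)\otimes_R(Q\otimes_BY),\tag{7}$$
because both sides impose the same three balancing relations on $P\otimes Q\otimes X\otimes Y$. The canonical pseudomonoid $(E,\,E\otimes_RE,\,R)$ thus has $*=\otimes_R$, with the usual constraints.

An object of $\mathbf{DS}_R(\mathcal M)$ consists of a monoid morphism $\chi:E\to A$, a pseudomonoid on $A$, and a structure making the $E$-$A$-bimodule $A$ a strong monoidal morphism to the canonical pseudomonoid. By (7), this last structure is a pair of isomorphisms
$$\sigma:L\otimes_RL\to M,\qquad\iota:R\to J,$$
of $E$-$(A\otimes A)$-bimodules and of left $E$-modules respectively. Its axioms say that $\iota$ and the induced isomorphisms $X\otimes_RY\cong X*Y$ carry the constraints of $\otimes_R$ to $\alpha,\lambda,\rho$.

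A morphism is a monoid morphism $\Phi:A\to A'$ with $\Phi\chi=\chi'$ whose comparison isomorphisms
$$A'*A'\cong L'\otimes_RL'\cong M',\qquad J\cong R\cong J'$$
are left $A$-linear and compatible with the constraints.

The category $\mathbf{Bgd}_R(\mathcal M)$ has the left bialgebroids over $R$ as objects. Its morphisms are the monoid morphisms that are also comonoid morphisms in ${}_R\mathcal M_R$.

**Theorem 5** (Böhm). *The categories $\mathbf{DS}_R(\mathcal M)$ and $\mathbf{Bgd}_R(\mathcal M)$ are equivalent.*

*Proof.* By transport of structure, every object of $\mathbf{DS}_R(\mathcal M)$ is isomorphic, via $\Phi=\mathrm{id}$, to one in which $\sigma$ and $\iota$ are identities. We show that the full subcategory of these objects is isomorphic to $\mathbf{Bgd}_R(\mathcal M)$.

For these objects, $\alpha,\lambda,\rho$ must be the constraints of $\otimes_R$, and the comparison isomorphisms are identities. Invertibility, right linearity and all coherence identities then hold automatically, because they hold for $\otimes_R$. So, for a given $\chi$, an object is exactly:

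- a left $A$-action on $L\otimes_RL$ that extends the $E$-action and commutes with the right $A\otimes A$-action, and
- a left $A$-action on $R$ that extends the $E$-action,

such that the three constraints are left $A$-linear.

*The action on $L\otimes_RL$.* Since $[b,c]=[1,1](b\otimes c)$, a left operation commuting with the right action has the form (1) for a unique $\gamma$, namely $\gamma(a)=a\cdot[1,1]$. It is well defined exactly when (T) holds. Testing at $[1,1]$, it is an action exactly when (B1) and (B2) hold. If it extends the $E$-action, then $\gamma$ is $E$-linear by (B2). Conversely, if $\gamma$ is $E$-linear, the two $E$-actions agree on $[1,1]$, hence everywhere.

*The action on $R$.* Given one, put $\pi(a)=a\cdot1$. Then $\pi$ is $E$-linear, $\pi(1)=1$, and $\pi(ab)=a\cdot\pi(b)$. Since $r=s(r)\cdot1=t(r)\cdot1$, we have
$$a\cdot r=\pi(a\,s(r))=\pi(a\,t(r)).$$
So $\pi$ determines the action and satisfies (B3)–(B5). Conversely, given an $E$-linear $\pi$ satisfying (B3)–(B5), put $a\cdot r=\pi(a\,s(r))$. Then $a\cdot\pi(b)=\pi(ab)$ and $a\cdot1=\pi(a)$. Since $s$ splits $\pi$, the module axioms and the agreement with the $E$-action descend from $A$ to $R$.

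*The constraints.* The action on $X*Y=X\otimes_RY$ is $a\cdot[x,y]=[a_1x,a_2y]$. As right modules, the domains of $\alpha,\lambda,\rho$ are generated by $[1,1,1]$, $[1_R,1]$ and $[1,1_R]$. Left linearity may be tested on these generators, where it reads
$$[\gamma(a_1),a_2]=[a_1,\gamma(a_2)],\qquad[\pi(a_1),a_2]=a,\qquad[a_1,\pi(a_2)]=a.$$
These are the comonoid laws. So the objects are exactly the bialgebroids.

*Morphisms.* For a monoid morphism $\Phi$, the condition $\Phi\chi=\chi'$ is equivalent to $R$-bilinearity. Tested on $[1,1]$, linearity of the first comparison says $(\Phi\otimes_R\Phi)\gamma=\gamma'\Phi$. Linearity of the second says $\pi(a\,s(r))=\pi'\Phi(a\,s(r))$, that is, $\pi=\pi'\Phi$. So the morphisms are exactly the bialgebroid morphisms. ∎

## References

[B] G. Böhm, *Internal bialgebroids, entwining structures and corings*, Contemp. Math. 376 (2005), 207–226; arXiv:math/0311244. Numbering follows the arXiv version.

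[BCM] T. Brzeziński, S. Caenepeel and G. Militaru, *Doi–Koppinen modules for quantum groupoids*, J. Pure Appl. Algebra 175 (2002); arXiv:math/0101064.

[BW] T. Brzeziński and R. Wisbauer, *Corings and Comodules*, London Math. Soc. Lecture Note Series 309, Cambridge University Press, 2003.

[DS] B. Day and R. Street, *Quantum categories, star autonomy, and quantum groupoids*, Fields Inst. Commun. 43 (2004).

[LS] S. Lack and R. Street, *Skew monoidales, skew warpings and quantum categories*, Theory Appl. Categ. 26 (2012); arXiv:1205.0074.

[Sch] P. Schauenburg, *Bialgebras over noncommutative rings and a structure theorem for Hopf bimodules*, Appl. Categ. Structures 6 (1998), 193–222.

[St] M. Stojić, *Internal Hopf algebroid*, arXiv:2308.14546.

[Sz] K. Szlachányi, *Skew-monoidal categories and bialgebroids*, Adv. Math. 231 (2012), 1694–1730; arXiv:1201.4981.

[Wi] R. Wisbauer, *Weak corings*, J. Algebra 245 (2001), 123–160.
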